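\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{center}
{\large\bf CHAIN TRANSITIVE SETS FOR STRONGLY ORDER PRESERVING SYSTEMS
WITHOUT SMOOTHNESS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize
\noindent{\bf Abstract.}
Hirsch proved that a compact, internally chain transitive set $K$ of a
smooth, compact, strongly monotone map is unordered or is a finite cycle
of totally ordered arcs of periodic points. We treat every continuous
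strongly order preserving map or semiflow on an ordered metric space.
Either $K$ is such a cycle of arcs, or no nonwandering point of $K$ is
comparable with any other point of $K$. The word ``nonwandering'' cannot
be deleted, even for a cubic vector field in $\R^3$. It can be deleted
for $C^1$ maps whose derivative along $K$ is strongly positive and
eventually has essential norm less than one; without the last condition
it again cannot. We also take up Hirsch's question about chains that
leave $K$. His dichotomy survives on directed domains, but not on all
the domains he allows.

\smallskip
\noindent{\bf AMS subject classification:} 37C65, 37B20\par}

\section{Introduction}

In what follows $X$ is a metric space with a closed partial order, and
$S:X\to X$ is continuous and monotone. The principal result is Theorem
\ref{main}. Theorem \ref{smooth} sharpens it for differentiable maps,
Theorem \ref{ext} allows external chains, and Theorem \ref{semi} deals
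with semiflows.

\paragraph{Notation and terminology.}
As usual $x<y$ means $x\le y$ and $x\ne y$, and
$[x,y]=\{z:x\le z\le y\}$. An inequality between sets is required of all
pairs of their points. The \emph{dual} of a statement is obtained by
reversing the order. We call $x\in C$ \emph{solitary in $C$} if it is
comparable with no other point of $C$. A set is \emph{unordered} when
all its points are solitary in it.

The orbit and omega limit set of $x$ are $\gamma(x)$ and $\omega(x)$. A
set $K$ is \emph{invariant} if $SK=K$. A point $x$ is \emph{recurrent}
if $x\in\omega(x)$. It is \emph{nonwandering} if there are $x_i\to x$ in
$X$ and $n_i\to\infty$ with $S^{n_i}x_i\to x$. All omega limit points
are nonwandering. The map $S$ is \emph{strongly order preserving} (SOP)
if any points $x<y$ have neighborhoods $U,V$ with $S^nU\le S^nV$ for
some $n$, hence for all larger $n$.

The letter $E$ is reserved for a Banach space ordered by a closed cone
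$E^+$ with interior points; $x\ll y$ means $y-x\in\Int E^+$. When
$X\subset E$, the map $S$ is \emph{strongly monotone} if $x<y$ implies
$Sx\ll Sy$. Such a map is SOP, and a linear one is called \emph{strongly
positive}. The \emph{essential norm} of an operator is its distance from
the compact operators.

The assumptions of Hirsch \cite{Hi99} can be grouped as follows.

\begin{hypothesis}\label{H}\leavevmode
\begin{itemize}
\item[(i)] $X$ is an open, order convex subset of $E$, and $S$ is
strongly monotone.
\item[(ii)] Orbits, images of bounded sets, and images of order
intervals with endpoints in $X$ have compact closure in $X$.
\item[(iii)] $S$ is $C^1$, and every $DS(x)$ is compact and strongly
positive.
\end{itemize}
\end{hypothesis}

\noindent None of these is assumed below unless we say so.

\paragraph{Attractor-free sets and the main theorem for maps.}
An \emph{attractor} is a nonempty compact invariant set that uniformly
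attracts one of its neighborhoods. A nonempty compact invariant set $K$
is \emph{attractor-free} if $S|K$ has no attractor other than $K$. An
\emph{$\epsilon$-chain} is a sequence $x_0,\dots,x_n$, $n\ge1$, with
$\dist(Sx_i,x_{i+1})<\epsilon$. By Conley's theorem (\cite{Co}; see
\cite[Section 2]{Hi99}), $K$ is attractor-free exactly when any two of
its points are joined by $\epsilon$-chains in $K$ for all $\epsilon>0$.

A \emph{cycle of arcs} is a set $J\cup SJ\cup\dots\cup S^{d-1}J$, where
$J$ is a nondegenerate, totally ordered compact arc of fixed points of
$S^d$, and points on different arcs are incomparable. It is a
\emph{cycle of p-arcs} if $X\subset E$ and each arc has a $C^1$
parametrization with derivative $\gg0$.

\begin{theorem}[Hirsch \cite{Hi99}]\label{hirsch}
Under Hypothesis \ref{H}, an attractor-free set is unordered or is a
cycle of p-arcs.
\end{theorem}

Hirsch also relates $d$ to the generic asymptotic period, and excludes
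arcs for dissipative analytic maps. These complements concern the arcs
themselves and are not pursued here. His proof depends on
Tere\v s\v c\'ak's generic convergence theorem \cite{Te} and on
Mierczy\'nski's theory of p-arcs \cite{Mi94}, both of which assume
smoothness and compactness. There is a subsequent note by Mierczy\'nski
\cite{Mi00}, which we have not been able to consult. More recently, an
ordered/unordered dichotomy has been proved for connected components of
the Birkhoff center. Sheng, Wang \& Zhang \cite{SWZ} obtain it for
continuous, dissipative, strongly competitive flows in $\R^n$, and Niu,
Wang \& Zhang \cite{NWZ} for differentially positive flows on
homogeneous spaces. These results concern the closure of the recurrent
set of a finite-dimensional flow. The next theorem applies to all
attractor-free sets, and needs no linear structure, no derivative, and
no compactness beyond that of $K$.

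\begin{theorem}\label{main}
Let $S$ be SOP and let $K$ be attractor-free. Exactly one of the
following holds:
\begin{itemize}
\item[(a)] every nonwandering point belonging to $K$ is solitary in $K$;
\item[(b)] $K$ is a cycle of arcs.
\end{itemize}
In case (a), $\dist(S^nx,S^ny)\to0$ for all comparable $x,y\in K$, and
every point that is not solitary in $K$ has a neighborhood $U$ in $K$
with $\diam S^nU\to0$.
\end{theorem}

Thus a single ordered pair in $K$ that is not asymptotic forces $K$ to
be a cycle of arcs. Asymptotic ordered pairs are eliminated by a
condition on the derivative along $K$.

\begin{hypothesis}\label{D}
$X$ is open in $E$ and $S$ is $C^1$. There is $\ell\ge1$ such that, for
each $x\in K$, the operator $DS(x)$ is strongly positive and
$DS^\ell(x)$ has essential norm $<1$.
\end{hypothesis}

\begin{theorem}\label{smooth}
An attractor-free set $K$ satisfying Hypothesis \ref{D} is unordered or
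is a cycle of p-arcs.
\end{theorem}

This is the conclusion of Theorem \ref{hirsch} without order convexity,
without any part of Hypothesis \ref{H}(ii), and with derivatives that
need not be compact.

\paragraph{External chains.}
Write $x\leadsto y$ if there are $\epsilon$-chains in $X$ from $x$ to
$y$ for all $\epsilon>0$. A set is \emph{chain transitive in $X$} if
$x\leadsto y$ for all its points $x,y$. Hirsch \cite[Remark 4.1]{Hi99}
suspected that his theorem fails for such sets. Since any subset of a
cycle of arcs is chain transitive in $X$, the conclusion to test is
containment in a cycle of arcs. Call $X$ \emph{directed} if any two of
its points have an upper bound and a lower bound in $X$. Examples are
$E$, $\Int E^+$ and open order intervals.

\begin{theorem}\label{ext}
Assume Hypothesis \ref{H}(i),(ii). Suppose that $X$ is directed, or that
the periodic points form a bounded set. Let $K$ be a compact invariant
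set that is chain transitive in $X$. Then either every nonwandering
point in $K$ is solitary in $K$, or $K$ lies in a cycle of arcs. If
Hypothesis \ref{H}(iii) also holds, then $K$ is unordered or lies in a
cycle of p-arcs.
\end{theorem}

\paragraph{The main theorem for semiflows.}
The definitions of SOP, nonwandering and attractor-free carry over to a
continuous monotone semiflow $\{S_t\}_{t\ge0}$ on $X$, with real times
in place of integers.

\begin{theorem}\label{semi}
Let $K$ be attractor-free for an SOP semiflow. Either every nonwandering
point in $K$ is solitary in $K$, or $K$ is a totally ordered arc of
equilibria. If some $S_\tau$, $\tau>0$, satisfies Hypothesis \ref{D},
then $K$ is unordered or is a p-arc of equilibria.
\end{theorem}

\paragraph{Sharpness.}
One might hope that Hirsch's dichotomy holds for every strongly monotone
system. It does not, and the restrictions in the preceding theorems
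cannot simply be removed.

\begin{theorem}\label{sharp}
In each of the following situations there can be a compact invariant set
$K$ that is neither unordered nor contained in a cycle of arcs.
\begin{itemize}
\item[(a)] $K$ is attractor-free for the dissipative, strongly monotone
semiflow of a cubic polynomial vector field in $\R^3$, and $DS_t(w)$ is
strongly positive for all $t>0$ and $w\ne0$.
\item[(b)] $K$ is attractor-free for a $C^\infty$ self-map of a Hilbert
space whose derivative is strongly positive everywhere.
\item[(c)] Hypothesis \ref{H} holds and $K$ is chain transitive in $X$.
\end{itemize}
\end{theorem}

Part (c) confirms Hirsch's suspicion in the generality in which he
stated it, while Theorem \ref{ext} shows that his dichotomy survives on
the usual domains. The domain in (c) is disconnected. We do not decide
whether a connected one is possible.

\paragraph{Application to invariant measures.}
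The following corollary applies to the support of a compactly supported
invariant probability measure, and to the Birkhoff center when that is
compact.

\begin{corollary}
Let $M$ be a compact invariant set of an SOP semiflow, and suppose that
recurrent points are dense in $M$. Then each component of $M$ is
unordered or is a totally ordered arc of equilibria.
\end{corollary}

\begin{proof}
A component $K$ has a basis of neighborhoods in $M$ that are open and
closed, hence forward invariant. Recurrent orbits passing close to
$x\in K$ therefore stay close to $K$. Replacing their points by nearest
points of $K$ shows that $x$ is chain recurrent within $K$. A compact,
connected, internally chain recurrent set is attractor-free
\cite[Section 5]{Be99}. All points of $K$ are nonwandering, so Theorem
\ref{semi} applies.
\end{proof}

\section{Preliminaries}\label{prelim}

In this section and the next, $S$ is SOP.

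\paragraph{Monotone convergence and arcs.}
By a finite covering argument, the SOP property extends to compact sets:
if $A<B$ are compact, they have neighborhoods $U,V$ with $S^nU\le S^nV$
for all large $n$. The next lemma is classical; compare \cite{HS}.

\begin{lemma}\label{basic}
Suppose $\gamma(x)$ has compact closure. Then $\omega(x)$ is unordered.
If $p\in\omega(x)\setminus\{x\}$ is comparable with $x$, then for some
$m\ge1$ we have $S^mp=p$ and $S^{mj}x\to p$.
\end{lemma}

\begin{proof}
Periodic orbits are unordered, since $q<S^kq$ with $q$ periodic would
give $q<S^kq\le S^{2k}q\le\dots\le q$. If $S^{n+m}x$ is comparable with
$S^nx$ for some $n\ge0$ and $m\ge1$, then $(S^{mj}x)_j$ is eventually
monotone. It converges to a point $q=S^mq$, and $\omega(x)=\gamma(q)$.

By SOP, such $n,m$ exist if $\omega(x)$ contains two distinct comparable
points. This would contradict the first sentence of the proof. They also
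exist if $p\in\omega(x)$ and, say, $p<x$. Then $p\in\gamma(q)$ and
$p=S^{mj}p\le S^{mj}x\to q$, so $p=q$.
\end{proof}

A totally ordered set has \emph{no gaps} if a third point of the set
lies strictly between any two of its points. On a compact totally
ordered subset of $X$, the metric and order topologies agree. If such a
set has no gaps and more than one point, it is a separable linear
continuum with endpoints, and so is an arc.

\paragraph{Recurrence.}
We obtain recurrent points from a variant of Birkhoff's argument.

\begin{lemma}\label{zorn}
Let $T$ be a continuous self-map of a compact metric space. Let $G$ be a
nonempty closed set such that $\omega(x)$ meets $G$ for each $x\in G$.
Then $G$ contains a recurrent point.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a set $M$ that is minimal among closed forward
invariant sets meeting $G$. For $x\in M\cap G$, minimality gives
$\omega(x)=M\ni x$.
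\end{proof}

\paragraph{Consequences of chaining.}
We isolate the properties of chain transitive sets that will be used.
Let $C\subset X$ be closed and forward invariant, and let every orbit in
$C$ have compact closure. Call $C$ \emph{unobstructed} if the following
conditions hold.
\begin{itemize}
\item[(A)] If $x\in C$, no point of $\omega(x)\setminus\{x\}$ is
comparable with $x$.
\item[(B)] Let $x,y\in C$, and let $A\subset\omega(y)$ be nonempty and
compact with $S^mA=A$ for some $m\ge1$. If $x>A$ or $x<A$, then $A$ is a
singleton.
\item[(C)] If $p<q$ are periodic points in $C$, some $x\in C$ satisfies
$p<x<q$. Moreover, for each $m\ge1$ the fixed points of $S^m$ in
$C\cap[p,q]$ form a compact set.
\item[(D)] If $\Lambda\subsetneq C$ is nonempty, compact and invariant,
then each neighborhood of $\Lambda$ in $C$ contains a backward orbit,
with compact closure, of a point not in $\Lambda$.
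\end{itemize}
These conditions are self-dual.

\begin{proposition}\label{free}
Every attractor-free set $K$ is unobstructed.
\end{proposition}

\begin{proof}
We work inside $K$. Call a nonempty compact set $N$ a \emph{trap} for
$S^m$ if $S^mN\subset N$ and $N$ uniformly attracts a neighborhood $U$
under $S^m$. Then $N^*=\bigcup_{i<m}S^iN$ is forward invariant under $S$
and uniformly attracts its neighborhood $\bigcup_{i\le m}S^{-i}U$. So
$\bigcap_nS^nN^*$ is an attractor, and therefore
\begin{equation}\label{trap}
K=N\cup SN\cup\dots\cup S^{m-1}N .
\end{equation}

(A) Suppose $p\in\omega(x)$ and $p<x$, and take $m$ from Lemma
\ref{basic}. The compact set $N=\{z:z\le p\}$ satisfies $N<x$. It
therefore has a neighborhood $U$ with $S^{mj}U\le S^{mj}x$ for large
$j$. Since $S^{mj}x\to p$, the set $N$ is a trap. Now \eqref{trap} gives
$p<x\le S^ip$ for some $i$, which is impossible.

(B) Suppose $x>A$ and $A$ is not a singleton. The set
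$N=\{z:z\ge A\}$ is nonempty and compact, and $S^mN\subset N$. As $A$ is
unordered, $N>A$. So $N$ has a neighborhood $U$ with $S^{mj}U\ge A$ for
large $j$, and $N$ is a trap. Take $a\in A$. By \eqref{trap},
$a\ge S^iA$ for some $i<m$. Since $\omega(y)$ is unordered,
$S^iA=\{a\}$. Then $A=S^mA$ is a singleton after all.

(C) Compactness is clear. Let $m$ be a common period of $p$ and $q$, and
suppose that no point lies strictly between them. Put $N=\{z:z>p\}$. By
(A), $S^mN\subset N$. Choose $j$ and a neighborhood $U$ of $p$ with
$S^{mj}U\le q$, and shrink $U$ so that $q\notin S^{mj}U$. A point
$z\in U\cap N$ would satisfy $p<S^{mj}z<q$. Hence $U\cap N=\emptyset$,
and $N$ is compact.

Consequently $S^{mk}V\ge p$ for some $k$ and some neighborhood $V$ of
$N$. Shrinking $V$, we have $p\notin S^{mk}V$, that is,
$S^{mk}V\subset N$. So $N$ is a trap, and $p=S^iz$ for some $z>p$ and
$i<m$. Then $p\ge S^ip$, whence $S^ip=p$ and $S^mz=p$. This contradicts
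$S^mN\subset N$.

(D) Fix $u\in\Lambda$, $v\in K\setminus\Lambda$ and
$0<r<\dist(v,\Lambda)$. Let $W$ be the open $r$-neighborhood of
$\Lambda$. In an $\epsilon$-chain from $u$ to $v$, let $x_n$ be the
first point outside $W$. Then $n\to\infty$ as $\epsilon\to0$, and
$x_1,\dots,x_n$ lie within $\epsilon$ of the compact set
$\overline{SW}$. Along a diagonal sequence $\epsilon\to0$ we obtain
$x_{n-j}\to z_{-j}\in\overline{SW}$ for every $j\ge0$. These points form
a backward orbit. We have $z_0\notin\Lambda$, hence
$z_{-1}\notin\Lambda$, while $\dist(z_{-j},\Lambda)\le r$ for $j\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Let $C$ be unobstructed. The first two lemmas produce periodic points,
and so take over the role played in \cite{Hi99} by generic convergence.
In the first, a piece of a limit set cut out by the order is mapped into
itself at a return time. A similar device is used for flows in $\R^n$ in
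\cite[Section 3]{SWZ}.

\begin{lemma}\label{pair}
Let $y<x$ in $C$. If $(y,x)$ is recurrent for $S\times S$, then $y$ and
$x$ are periodic.
\end{lemma}

\begin{proof}
Choose $n_i\to\infty$ with $S^{n_i}y\to y$ and $S^{n_i}x\to x$. The set
$L=\omega(y)$ is the closure of $\gamma(y)$. It is unordered, so
$x\notin L$. Put
\[A=\{z\in L:z\le x\}.\]
Then $y\in A$ and $A<x$. So $A$ has an open neighborhood $U$ with
$S^nU\le S^nx$ for large $n$. If $S^ky\in U$, taking $n=n_i\to\infty$
gives $S^ky\le x$. Since $\gamma(y)$ is dense in $L$, it follows that
$U\cap L=A$.

No point of the compact set $L\setminus U$ is $\le x$. As the order is
closed, no such point is $\le x'$ when $x'$ is near $x$. Take $x'=S^mx$
with a suitable $m\ge1$. From $S^mA\le S^mx$ we obtain $S^mA\subset A$.
By (B), the $S^m$-invariant set $\bigcap_jS^{mj}A$ is a singleton
$\{p\}$. Hence $S^{mj}y\to p$, and $y\in\omega(y)=\gamma(p)$ is
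periodic. The dual argument applies to $x$.
\end{proof}

\begin{lemma}\label{periodic}
If some nonwandering point $y\in C$ is not solitary in $C$, then $C$
contains periodic points $p<q$.
\end{lemma}

\begin{proof}
By duality we may assume $y<x$ with $x\in C$. Choose $y_i\to y$ and
$n_i\to\infty$ with $S^{n_i}y_i\to y$. For any $x'\in C$ with $x'>y$,
SOP gives $S^{n_i}y_i\le S^{n_i}x'$ for large $i$. So $\omega(x')$
contains a point $\ge y$. In particular
$G=\{z\in\omega(x):z\ge y\}$ is nonempty. By (A), $y\notin G$, so the
same observation applies to every $x'\in G$. Lemma \ref{zorn} provides a
recurrent point $q>y$ in $C$.

Next let $\Omega$ be the omega limit set of $(y,q)$ under $S\times S$,
and let $G'=\Omega\cap(X\times\{q\})$. Because $q$ is recurrent, $G'$ is
nonempty and satisfies the assumption of Lemma \ref{zorn}. So there is a
recurrent pair $(p,q)$ with $p\in\omega(y)$ and $p\le q$. By (A),
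$q\notin\omega(y)$. Therefore $p<q$, and Lemma \ref{pair} applies.
\end{proof}

\begin{lemma}\label{conv}
Let $p\in C$ be periodic with least period $d$, and let $x\in C$, $x>p$.
Then $S^{dj}x$ converges to a point $q>p$ of least period $d$. The dual
statement also holds.
\end{lemma}

\begin{proof}
The omega limit set $A$ of $x$ under $S^d$ satisfies $A\ge p$, and
$p\notin A$ by (A). So $A=\{q\}$ by (B), and the least period $d'$ of
$q$ divides $d$. By the dual argument $S^{d'j}p$ converges. Since $p$ is
periodic, $S^{d'}p=p$.
\end{proof}

\begin{proposition}\label{structure}
Suppose some nonwandering point of $C$ is not solitary in $C$. Then
there are $d\ge1$ and a closed, totally ordered set $\Gamma\subset C$,
consisting of at least two points, all of least period $d$, with the
following properties. Put $\Lambda=\bigcup_{i<d}S^i\Gamma$.
\begin{itemize}
\item[(i)] $\Gamma\cap[u,v]$ is an arc whenever $u<v$ in $\Gamma$.
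Points in different sets $S^i\Gamma$, $0\le i<d$, are incomparable.
\item[(ii)] Let $z$ have a backward orbit in $C$ with compact closure.
Suppose this orbit has a limit point some iterate of which is comparable
with a point of $\Gamma$. Then $z\in\Lambda$.
\item[(iii)] If $\Gamma$ is compact, then $C=\Lambda$ is a cycle of
arcs.
\end{itemize}
\end{proposition}

\begin{proof}
Take $p<q$ from Lemma \ref{periodic}. By Lemma \ref{conv} they have the
same least period $d$. Put $F=S^d$, and let $\Gamma$ be a maximal
totally ordered set of fixed points of $F$ in $C$ containing $p$ and
$q$. It is closed, and all its points have least period $d$.

(i) Let $u<v$ in $\Gamma$. By (C) some $x\in C$ satisfies $u<x<v$. By
Lemma \ref{conv}, $F^jx$ converges to a fixed point of $F$ strictly
between $u$ and $v$. Maximality therefore shows that $\Gamma$ has no
gaps. The sets $\Gamma\cap[u,v]$ are compact by (C), so they are arcs.
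In particular $\Gamma$ is connected. We claim:
\begin{equation}\label{absorb}
\text{a periodic point $w\in C$ comparable with a point of $\Gamma$ lies
in $\Gamma$.}
\end{equation}
Indeed $Fw=w$ by Lemma \ref{conv}. Suppose $w\notin\Gamma$ and, say,
$\{v\in\Gamma:w\le v\}$ is nonempty. This set is closed in $\Gamma$. It
is also open, by SOP and because all the points involved are fixed by
$F$. Hence $w<\Gamma$, contrary to maximality. This proves
\eqref{absorb}.

If $u\in\Gamma$ and $S^iu$ is comparable with a point of $\Gamma$, then
$S^iu\in\Gamma$ by \eqref{absorb}. So $S^iu$ is comparable with $u$, and
hence $d$ divides $i$. This completes (i). Note also that, by Lemma
\ref{conv} and \eqref{absorb}, a least point of $\Gamma$ is minimal in
$C$ and a greatest point is maximal in $C$.

(ii) The limit points of the backward orbit $(z_{-n})$ form a closed,
forward invariant subset of $C$. By Lemma \ref{conv} and \eqref{absorb}
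this subset contains a point $u\in\Gamma$. Choose $n_k\to\infty$ with
$z_{-n_k}\to u$ and all $n_k$ congruent modulo $d$ to the same
$i\in\{0,\dots,d-1\}$. If $v\in\Gamma$ and $v>u$, then SOP gives, for
large $k$,
\[z_{-i}=S^{n_k-i}z_{-n_k}\le S^{n_k-i}v=v .\]
Unless $u$ is the greatest point of $\Gamma$, we may let $v$ decrease to
$u$ and obtain $z_{-i}\le u$. Dually, $z_{-i}\ge u$ unless $u$ is the
least point. Thus $z_{-i}=u$; at an endpoint we use its minimality or
maximality in $C$. So $z=S^iu\in\Lambda$.

(iii) Each point of $\Gamma$ is comparable with another point of
$\Gamma$. By SOP, the points having an iterate comparable with a point
of $\Gamma$ therefore form a neighborhood of $\Gamma$, and hence of
$\Lambda$. Choose a closed neighborhood of $\Lambda$ inside it. By (ii),
every backward orbit in $C$ that has compact closure and stays in this
neighborhood lies in $\Lambda$. Now (D) gives $C=\Lambda$.
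\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{free} and \ref{structure} show that (a) or (b) holds.
They exclude each other because periodic points are nonwandering.

Assume (a). For $x\in K$ let $K(x)$ be the set of points of $K$
comparable with $x$. Suppose $y_i\in K(x)$, $n_i\to\infty$ and
$(S^{n_i}x,S^{n_i}y_i)\to(x',y')$. Then $y'$ is comparable with the
solitary point $x'\in\omega(x)$, so $y'=x'$. By compactness,
$\diam S^nK(x)\to0$. Finally, if $y\in K(x)$ and $y\ne x$, then $y$ has
a neighborhood $U$ in $K$ with $S^nU\subset K(S^nx)$ for some $n$. This
gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{smoothproof}

Fix $e\gg0$ such that the closed unit ball of $E$ lies in $[-e,e]$. Call
a vector \emph{transverse} if it is neither $\gg0$ nor $\ll0$. Put
\[\alpha(u)=\max\{c:u\ge ce\},\qquad
\beta(T)=\sup\{|Tv|:|v|\le1,\ Tv\text{ transverse}\}.\]
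The function $\alpha$ is $1$-Lipschitz. The function $\beta$ is
continuous on the open set of operators with $Te\gg0$. To see this, let
$\|T-T'\|\le\delta$, let $T'v$ be transverse with $|v|\le1$, and put
$s_0=\delta/\alpha(Te)$. Then $T(v-s_0e)\le T'v\le T(v+s_0e)$. By
connectedness, $T(v+se)$ is transverse for some $|s|\le s_0$. Hence
\[\beta(T')\le\beta(T)(1+s_0|e|)+s_0|Te|+\delta,\]
and the roles of $T$ and $T'$ can be exchanged.

The next lemma substitutes for the exponential separation theorem of
Pol\'a\v cik \& Tere\v s\v c\'ak \cite{PT}, which assumes compact
operators. The choice of the index $j$ in its proof is the familiar one
from Pliss's lemma.

\begin{lemma}\label{linear}
Let $\mathcal T$ be a norm compact set of strongly positive operators of
essential norm $<1$. There are $c_0>0$ and $\nu\in(0,1)$ such that, for
all $T_1,\dots,T_n\in\mathcal T$, the products $P_j=T_j\cdots T_1$ (with
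$P_0$ the identity) satisfy
\[\beta(P_n)\le c_0\,\nu^n\max_{0\le j\le n}\alpha(P_je).\]
\end{lemma}

\begin{proof}
Choose $M\ge1$, $\rho\in(0,1]$ and $0<\kappa<\theta<1$ so that each
$T\in\mathcal T$ has norm $\le M$, has essential norm $<\kappa$, and
satisfies $Te\ge\rho e$. By compactness of $\mathcal T$, the union of
the images of the unit ball under all products of length $i$ is covered
by finitely many balls of radius $2\kappa^i$.

\emph{Claim.} There are $N\ge1$ and $c\in(0,1]$ with the following
property, for every choice of the operators. Let $u\ge\pm v$, and put
$u_j=P_ju$, $v_j=P_jv$, $m_j=|u_j|+|v_j|$. If $v_N$ is transverse and
$m_N\ge m_0/2$, then
\begin{equation}\label{gain}
u_N\ge\pm v_N+c\,m_Ne .
\end{equation}

Suppose not. For each $N$ choose data violating \eqref{gain} with
$c=\rho^N/N$, scaled so that $m_N=1$. Then $m_0\le2$ and
$m_{N-1}\ge1/M$. Let $j=j(N)$ maximize $\theta^{-j}m_j$ over $0\le j<N$.
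We have
\[\theta^{-(N-1)}/M\le\theta^{-j}m_j\le2(M/\theta)^j ,\]
so $m_j\ge1/M$ and $j\to\infty$. Also $m_{j-i}\le\theta^{-i}m_j$ for
$i\le j$. For each fixed $i$, the vectors $u_j/m_j$ and $v_j/m_j$ thus
lie eventually in a finite union of balls of radius
$2(\kappa/\theta)^i$. So along a subsequence they converge, to
$\bar u$ and $\bar v$ say, while $T_{j+1}\to T\in\mathcal T$.

Here $|\bar u|+|\bar v|=1$ and $\bar u\ge\pm\bar v$. Each $v_{j+1}$ is
transverse, because $v_N$ is. So $T\bar v$ is transverse, and $\bar v$
is neither $>0$ nor $<0$. It follows that $\bar u\pm\bar v>0$, and hence
$T(\bar u\pm\bar v)\gg0$. Thus $u_{j+1}\pm v_{j+1}\ge c'e$ for large $N$
in the subsequence, with $c'>0$ independent of $N$. Then
$u_N\pm v_N\ge c'\rho^Ne$, a contradiction once $N>1/c'$. This proves
the claim.

Now let $|v|\le1$ with $P_nv$ transverse. Put
$a=\max_{j\le n}\alpha(P_je)\ge1$ and $k=\lfloor n/N\rfloor$. We define
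numbers $t_0=1,t_1,\dots,t_k$ with $P_{iN}e\ge\pm t_iP_{iN}v$, and write
$r_i=|P_{iN}e|+t_i|P_{iN}v|$. Given $t_i$, apply the next $N$ operators
to the pair $(P_{iN}e,\,t_iP_{iN}v)$, using the notation of the claim.
\begin{itemize}
\item If $m_N<m_0/2$, set $t_{i+1}=t_i$. Then $r_{i+1}\le r_i/2$.
\item Otherwise \eqref{gain} holds. Since $m_Ne\ge\pm v_N$, we may set
$t_{i+1}=(1+c)t_i$. Averaging the two inequalities \eqref{gain} gives
$cm_N\le a$. So $r_{i+1}\le2m_N\le\min\{2a/c,\,2M^Nr_i\}$.
\end{itemize}
Suppose the second case occurs $g$ times. With $c_1=\max\{|e|+1,2/c\}$
we obtain
\[|P_{kN}v|\le c_1a\,\min\{(1+c)^{-g},\ 2^{-k}(4M^N)^g\}.\]
Fix $\eta>0$ with $(4M^N)^\eta<2$. Use the first bound when $g\ge\eta k$
and the second otherwise. Either decays exponentially in $k$, and
$|P_nv|\le M^N|P_{kN}v|$.
\end{proof}

The argument that follows combines separation with invariant measures. A
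related argument for cooperative flows appears in Bena\"\i m
\cite{Be00}.

\begin{proposition}\label{unord}
Let the compact invariant set $K$ satisfy Hypothesis \ref{D}. Then $S|K$
is strongly monotone. Suppose also that $K\subset C$, where $C$ is
closed, forward invariant and satisfies (D), and that for each $a\in K$
the points of $\omega(a)$ are solitary in $C$. Then $K$ is unordered.
\end{proposition}

\begin{proof}
If $a<b$ in $K$, then $Sb\ge S(a+s(b-a))\gg Sa$ for small $s>0$. This is
the first assertion. For the second, we derive a contradiction from such
a pair. Put $T=S^\ell$ and $u_n=T^nb-T^na$. Then $u_n\gg0$ for $n\ge1$,
and $u_n\to0$ because the points of $\omega(a)$ are solitary. Define
continuous functions on $K$ by
\[\alpha_n(x)=\alpha(DT^n(x)e)>0,\qquad\beta_n(x)=\beta(DT^n(x)).\]
Positivity gives $\alpha_{n+k}(x)\ge\alpha_n(x)\alpha_k(T^nx)$. For
fixed $N$, and $y$ near $z\in K$, we have
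\begin{equation}\label{secant}
T^Ny-T^Nz=L(y-z),\qquad L=\int_0^1DT^N(z+s(y-z))\,ds .
\end{equation}
The operator $L$ is positive, and $\|L-DT^N(z)\|\to0$ as $|y-z|\to0$,
uniformly in $z\in K$.

Let $\mu$ be a weak limit point of the averages
$k^{-1}\sum_{n=1}^k\delta_{T^na}$. It is a $T$-invariant probability
measure on $\omega(a)$. By \eqref{secant},
\[\log\alpha(u_{n+N})-\log\alpha(u_n)\ge\log\alpha_N(T^na)-o(1)
\qquad(n\to\infty).\]
The sums of the left side over $1\le n\le k$ telescope and are bounded
above. So $\int\log\alpha_N\,d\mu\le0$ for every $N$. By Kingman's
theorem \cite{Wa}, $n^{-1}\log\alpha_n$ converges almost everywhere to
an invariant function $\lambda$ with $\int\lambda\,d\mu\le0$.
Conditioning $\mu$ on $\{\lambda\le0\}$, we may assume $\lambda\le0$
almost everywhere.

Apply Lemma \ref{linear} to $\{DT(x):x\in K\}$. It gives
\[\limsup_{n\to\infty}n^{-1}\log(\beta_n+\nu^n)\le\log\nu<0
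\quad\text{almost everywhere.}\]
These functions are uniformly bounded above. So by Fatou's lemma there
is $N$ such that $g=\beta_N+\nu^N$ satisfies $\int\log g\,d\mu<0$. The
theorems of Birkhoff and Poincar\'e now provide a point $x\in\omega(a)$,
recurrent for $T^N$, with $\prod_{j<k}g(T^{Nj}x)\to0$.

If $z\in\omega(a)$ and $y\in C$, then $T^Ny-T^Nz$ is transverse, since
$T^Nz$ is solitary in $C$. By \eqref{secant} and the continuity of
$\beta$, there is $r_0>0$ such that
\[|T^Ny-T^Nz|\le g(z)|y-z|\qquad
(z\in\omega(a),\ y\in C,\ |y-z|\le r_0).\]
Let $r=r_0/\sup_{k\ge0}\prod_{j<k}g(T^{Nj}x)$ and
$B=\{y\in C:|y-x|\le r\}$. Induction gives $\diam T^{Nk}B\to0$. By
recurrence, some iterate $F=T^{Nk}$, $k\ge1$, maps $B$ into the ball of
radius $r/2$ about $x$. The sets $F^jB$ are then nested, and they shrink
to a fixed point $p$ of $F$ that is interior to $B$ relative to $C$.
Thus $\gamma(p)$ uniformly attracts a neighborhood in $C$. Every
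backward orbit in this neighborhood lies in $\gamma(p)$, so (D) gives
$C=\gamma(p)$. But periodic orbits are unordered.
\end{proof}

It remains to prove that the arcs are smooth. For compact derivatives,
compare \cite{Mi94}.

\begin{lemma}\label{parc}
A cycle of arcs satisfying Hypothesis \ref{D} is a cycle of p-arcs.
\end{lemma}

\begin{proof}
Let $J$ be one of the arcs, let $x\in J$, and put $L=DS^{d\ell}(x)$.
Suppose $y_k<z_k$ in $J$ both tend to $x$. The unit vectors
$w_k=(z_k-y_k)/|z_k-y_k|$ satisfy $w_k-Lw_k\to0$. Since $L$ is a compact
operator plus one of norm $<1$, the sequence $(w_k)$ is relatively
compact. Each limit point $w$ satisfies $w=Lw\gg0$. There is only one
such unit vector $w=w(x)$: if $w'$ is another, then for some $s>0$ the
fixed vector $w-sw'$ lies on the boundary of $E^+$, and so vanishes.
Thus $w_k\to w(x)$.

Let $\varphi$ be a nonzero positive continuous linear functional.
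Distinct points of $J$ are strongly ordered, so $\varphi$ maps $J$
homeomorphically onto an interval. We have shown that the two-point
difference quotients of the inverse converge at each point, with limit
$w(x)/\varphi(w(x))\gg0$. So the inverse is $C^1$ with derivative
$\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Proposition \ref{unord}, $S|K$ is SOP. Apply Theorem \ref{main} and
Proposition \ref{free} to $S|K$. In case (a) use Proposition \ref{unord}
with $C=K$, and in case (b) use Lemma \ref{parc}.
\end{proof}

\section{Proof of Theorem \ref{ext}}

Assume Hypothesis \ref{H}(i),(ii), and keep the vector $e$ of Section
\ref{smoothproof}. Fix $a_0\in K$ and put
\[C=\{x\in X:a_0\leadsto x\text{ and }x\leadsto a_0\}\supset K .\]
By continuity of $S$, this set is closed in $X$ and forward invariant.
The next lemma, an extension of the comparison argument in
\cite[Section 2]{Hi99}, replaces \eqref{trap}.

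\begin{lemma}\label{barrier}
Let $Z\subset X$ be compact, $m\ge1$ and $\delta>0$. Suppose that for
each $z\in Z$ there is $z'\in Z$ with $S^mz\ge z'+\delta e$. If $x$ is
$\ge$ some point of $Z$ and $x\leadsto y$, then $y\ge S^iz$ for some
$z\in Z$ and $0\le i<m$. The dual statement also holds.
\end{lemma}

\begin{proof}
Put $S_\epsilon z=Sz-\epsilon e$. Along an $\epsilon$-chain,
$x_j\ge z$ with $z\in X$ implies $x_{j+1}\ge S_\epsilon z$. For small
$\epsilon$ the iterates $S_\epsilon^i$, $i\le m$, map $Z$ into $X$, and
they converge to $S^i$ uniformly on $Z$. In particular
$S_\epsilon^mz\ge z'$ for small $\epsilon$. Induction along the chain
gives $y\ge S_\epsilon^iz$ for some $z\in Z$ and $i<m$. Let
$\epsilon\to0$ along a subsequence.
\end{proof}

We also need the following consequence of the trichotomy of Dancer \&
Hess \cite{DH}. Let $u<v$ be fixed points of a continuous, strongly
monotone map $F:[u,v]\to[u,v]$ with relatively compact image. Then
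$[u,v]$ contains either a third fixed point, or a point $z$ with $Fz>z$
or $Fz<z$.

\begin{proposition}\label{class}
$C$ is unobstructed.
\end{proposition}

\begin{proof}
(A) Suppose $p\in\omega(x)$ and $p<x$. By Lemma \ref{basic},
$x_j=S^{mj}x\to p=S^mp$. For $j\ge1$ we have $x_j\gg p$, so
$S^{mk}x_j\ll x_j$ for large $k$. Apply the dual of Lemma \ref{barrier}
to $Z=\{x_j\}$ and $p\leadsto x$. It gives $x\le S^nx$ for some
$n\ge mj$. Letting $j\to\infty$, we get $p<x\le S^ip$ for some $i$,
which is impossible.

(B) Suppose $x>A$ and $A$ is not a singleton. Let $O$ be the closure of
the orbit of $x$ under $S^m$, and put
\[N=\{z\in E:A\le z\le o\text{ for some }o\in O\}.\]
This set is closed, lies in $X$, contains $x$, and satisfies
$S^mN\subset N$. Since $O$ is compact and $X$ is open, $N$ is covered by
finitely many order intervals with endpoints in $X$. So
$Z_0=\overline{S^mN}$ is a compact subset of $N$. As $A$ is unordered,
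$N>A$, and hence $S^mZ_0\gg A$. For small $\delta>0$ the compact set
$Z=S^mZ_0-\delta e$ therefore lies in $N$, and
\[S^{2m}Z\subset S^{2m}N\subset Z+\delta e .\]
Take $a\in A$ and apply Lemma \ref{barrier} to $S^{2m}x\leadsto a$. We
obtain $a\ge S^iA$ for some $i$. As in Proposition \ref{free}, this
makes $A$ a singleton.

(C) The compactness assertion follows from Hypothesis \ref{H}(ii). Let
$m$ be a common period of $p$ and $q$. Suppose some $z\in[p,q]$
satisfies $S^mz>z$. Replacing $z$ by $S^mz$, we have $p<z\ll S^mz$.
Lemma \ref{barrier}, applied to $Z=\{z\}$ and $q\leadsto p$, gives
$p\ge S^iz>S^ip$, which is impossible. Dually, $S^mz<z$ is impossible.
By Dancer \& Hess, a maximal totally ordered set of fixed points of
$S^m$ in $[p,q]$ has no gaps. It is therefore an arc from $p$ to $q$.
One can chain along this arc in either direction, so it lies in $C$.

(D) Repeat the proof in Proposition \ref{free}, using chains in $X$ from
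$u\in\Lambda$ to $v\in C\setminus\Lambda$. The set $W$ is bounded, so
$\overline{SW}$ is a compact subset of $X$. The limit points satisfy
$u\leadsto z_{-j}\leadsto v$ for $j\ge1$, so they belong to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Suppose first that every nonwandering point of $C$ is solitary in $C$.
Then the first alternative holds. Under Hypothesis \ref{H}(iii),
Proposition \ref{unord} shows that $K$ is unordered.

Otherwise take $\Gamma$, $\Lambda$ and $F=S^d$ from Proposition
\ref{structure}. If $\Gamma$ is compact, then $C$ is a cycle of arcs.
This is the case when the periodic points form a bounded set, by
Hypothesis \ref{H}(ii). So assume that $\Gamma$ is not compact and $X$
is directed. By duality we may assume that $\Gamma$ has no greatest
point.

Fix $p\in\Gamma$. The compact set $K\cup\{p\}$ is covered by finitely
many sets $\{z:z\ll y\}$ with $y\in X$, so it has an upper bound
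$x\in X$. The omega limit set $B$ of $x$ under $F$ satisfies
$B\ge K\cup\{p\}$. We claim that $B$ meets $\Gamma$. If not, then
$v\in\Gamma$ and $v\le B$ imply $v=Fv\ll FB=B$. The set of such $v$ is
nonempty, open and closed in $\Gamma$, so $\Gamma\le B$. For $b\in B$
the set $\{v\in\Gamma:v\ge p\}=\Gamma\cap[p,b]$ is then compact by
Hypothesis \ref{H}(ii). It has a greatest point, a contradiction.

Thus $K\le u$ for some $u\in\Gamma$. Every point of $K$ has a backward
orbit in $K$, so $K\subset\Lambda$ by Proposition \ref{structure}(ii).
The compact set $K\cap\Gamma$ lies in an arc $J\subset\Gamma$, and
$K\subset\bigcup_{i<d}S^iJ$. Under Hypothesis \ref{H}(iii), Lemma
\ref{parc} applies to the cycle of arcs obtained in either case.
\end{proof}

\section{Proof of the theorem on semiflows}

Fix $\tau>0$. The map $S_\tau$ is SOP, and we claim that $K$ is
attractor-free for it. Let $A$ be an attractor of $S_\tau|K$. For small
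$s>0$ the set $S_sA$ is $S_\tau$-invariant and lies in a neighborhood
uniformly attracted to $A$. So $S_sA\subset A$ for small $s$, and hence
for all $s$. Together with $S_\tau A=A$, this makes $A$ invariant under
the semiflow. By uniform continuity on $[0,\tau]\times K$, it is an
attractor for the semiflow. Hence $A=K$, and Theorem \ref{main} applies
to $S_\tau$.

Suppose $K$ is a cycle of arcs for $S_\tau$. A semiflow preserves
components, so $K$ is a single arc of fixed points of $S_\tau$. For
$x\in K$, the orbit of $x$ under $S_{\tau/n}$ is periodic and totally
ordered, hence a single point. As $n$ is arbitrary, $x$ is an
equilibrium.

Suppose instead that case (a) holds for $S_\tau$. Let $y\in K$ be
nonwandering for the semiflow, and assume, say, $y<x\in K$. As in Lemma
\ref{periodic}, there are $t_i\to\infty$ with $S_{t_i}x\to x'\ge y$. We
may assume that $t_i$ modulo $\tau$ converges to some $s\in[0,\tau]$.
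Then $x'$ is an omega limit point of $S_sx$ under $S_\tau$, so it is
solitary in $K$. Therefore $y=x'$ is solitary, a contradiction.

The last assertion of Theorem \ref{semi} follows by applying Theorem
\ref{smooth} to $S_\tau$. \qed

\section{Proof of Theorem \ref{sharp}}

The first two examples use the special conformal transformations of
Minkowski space. Let $H$ be a real Hilbert space, and order
$E=\R\times H$ by the cone $\{(u,z):u\ge|z|\}$. Put
$q(u,z)=|z|^2-u^2$, with associated bilinear form $Q$. Fix $B=(0,b)$
with $|b|=1$, and define
\[f(w)=2Q(B,w)\,w-q(w)B,\qquad I(w)=w/q(w).\]
The inversion $I$ is an involution of the sector
$\Sigma=\{|u|<|z|/2\}$, on which $\frac35|w|^2\le q(w)\le|w|^2$.
Differentiation gives
\begin{equation}\label{conf}
Q(\xi,Df(w)\xi)=2Q(B,w)\,q(\xi),\qquad DI(w)f(w)=-B .
\end{equation}
By the first identity, the derivatives of the local flow of $f$ are
automorphisms of the cone. By the second, this flow is a translation in
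the coordinate $W=I(w)$.

In both examples we construct two full orbits that tend to the fixed
point $0$ in both time directions and contain strongly ordered points.
Their union with $\{0\}$ is compact, invariant and internally chain
transitive. It is not unordered, and it contains nonperiodic points, so
it is the required set $K$.

\paragraph{(a) A cubic vector field.}
Take $H=\R^2$ and $b=(1,0)$. Consider $\dot w=f(w)+g(w)$, where
$g(u,z)=-\big(u^3,(4u^2+8|z|^2)z\big)$. With $z=(x,y)$ the system reads
\begin{align*}
\dot u&=2xu-u^3,\\
\dot x&=x^2-y^2+u^2-(4u^2+8x^2+8y^2)\,x,\\
\dot y&=2xy-(4u^2+8x^2+8y^2)\,y .
\end{align*}
Since $\langle w,g(w)\rangle\le-|w|^4$, it generates a dissipative
semiflow. For a boundary vector $\xi=(1,n)$ of the cone, $|n|=1$, we
compute from \eqref{conf} that
\[Q\big(\xi,D(f+g)(w)\xi\big)=-(u+4\langle z,n\rangle)^2-8|z|^2 .\]
This is negative for $w\ne0$. So along a nonzero orbit the variational
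equation points strictly into the cone at each nonzero boundary point.
Hence $DS_t(w)$ is strongly positive for $t>0$ and $w\ne0$, whereas
$DS_t(0)$ is the identity. Integration along segments shows that $S_t$
is strongly monotone.

In the coordinate $W$ on $\Sigma$, homogeneity and \eqref{conf} give
$\dot W=-B+O(1/|W|)$. Choose $R$ so that the error term is at most
$1/10$ on $\Sigma_R=\Sigma\cap\{|W|>R\}$. Put $L(t)=(0,-t,2R)$, and let
$|W(0)-L(0)|<R/5$. As long as the solution stays in $\Sigma_R$, in
either time direction,
\[|W(t)-L(t)|\le(2R+|t|)/10<|L(t)|/5 .\]
The closed ball of radius $|L(t)|/5$ about $L(t)$ lies in $\Sigma_R$. So
the solution stays in $\Sigma_R$ for all real $t$, and
$|W(t)|\to\infty$ as $t\to\pm\infty$. Thus a nonempty open set of points
is homoclinic to $0$, and this set contains a strongly ordered pair.

\paragraph{(b) A noncompact derivative.}
Take $H=\ell^2(\mathbf Z)$ with standard basis $(b_j)$, and $b=b_0$. Let
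$\Phi$ be the time $-1$ map of $f$, defined near $0$. Fix a large $R$.
Choose weights $0<a_j<1$ with
\[\prod_ja_j\ge\tfrac12,\qquad
4(R+1)^2\sum_j(a_j^{-2}-1)\le\tfrac12 .\]
Put $Ab_j=a_jb_{j+1}$ and $L(u,z)=(u,Az)$. Since $|Az|<|z|$ for $z\ne0$,
the operator $L$ is strongly positive. So is every derivative of
$L\circ\Phi$. In the coordinate $W=(U,Z)$, the map $\Phi$ adds $B$,
while $L^{\pm1}$ acts by
\[W\longmapsto\frac{q(W)}{q(L^{\pm1}W)}\,L^{\pm1}W,\]
changing $q(W)$ to $q(W)^2/q(L^{\pm1}W)$. We follow the orbit $(W_n)$ of
$W_0=(1,-Rb_1)$ under $L\circ\Phi$.

In forward time, the coordinate of $Z$ descending from $-R$ keeps
modulus at least $RU/2$, so the orbit stays well inside $\Sigma$. Each
$Z_n$ is supported on indices $j\ge1$, so adding $B$ raises $q$ by $1$.
The step $L$ does not lower $q$.

In backward time the scalar factors lie in $(0,1]$. So $0<U\le1$, and
all coordinates of $Z$ lie in $[-2(R+1),0]$. The step $L^{-1}$ lowers
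$q$ by at most $|A^{-1}Z|^2-|Z|^2\le1/2$, and subtracting $B$ raises it
by at least $1$.

Hence $q(W_n)\ge R^2-1+|n|/2$ for all $n\in\mathbf Z$. The points
$(u_n,z_n)=I(W_n)$ form a homoclinic orbit within $O(1/R)$ of $0$, with
$u_n>0$. By the symmetry $u\mapsto-u$, the points $(-u_n,z_n)$ form a
second one, and $(-u_n,z_n)\ll(u_n,z_n)$.

To obtain a map defined on all of $E$, choose smooth functions as
follows.
\begin{itemize}
\item $r:H\to H$ is the identity near $0$, with $|r|\le2$ and
$\|Dr\|\le1$.
\item $k:\R\to[0,1]$ has compact support and equals $1$ near $0$.
\item $h:\R\to\R$ is bounded and is the identity near $0$, with $h'>0$
and $h'\ge k+2|k'|$.
\end{itemize}
The map $\pi(u,z)=(h(u),k(u)r(z))$ is bounded and is the identity near
$0$. Its derivatives preserve $E^+\setminus\{0\}$. Fix $\delta>0$ so
that $\delta\pi(E)$ lies in the domain of $\Phi$, and then take $R$
large. The map $S(w)=L\Phi(\delta\pi(w/\delta))$ has all the required
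properties. Note that $\|DS(0)\|=1$.

\paragraph{(c) Chains through infinity.}
Let $E=\R^2\times\ell^\infty$ with the supremum norm and the
coordinatewise order. Write its points as $P=(\xi,\eta,x)$ with
$x=(x_k)_{k\ge1}$, and let $X_1=(0,1)^2\times\ell^\infty$. Put
$\sigma(s)=1/(1+e^{-s})$. Let $\theta$ be smooth and nondecreasing, $0$
on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\psi_k$ be smooth and $0$
on $(-\infty,1/k]$, with $0\le\psi_k'<1$, and with
$|\psi_k(t)-t|\le2/k$ on $[0,2k]$. Define
\begin{gather*}
\tau(x)=\sum_kk\,\theta\big(k(x_k-k)\big),\qquad
h_k(s,t)=s+\theta\big(k(t-k)+1\big)\psi_k(k-s),\\
G(s,x)=\Big(\sigma(s),\ 1-(1-\sigma(s))e^{-\tau(x)},\
\big(h_k(s,x_k)\big)_k\Big).
\end{gather*}
Observe that $h_k(s,s)=s$, $0<\partial_sh_k\le1$ and
$\partial_th_k\ge0$. With $\mathbf1=(1,1,\dots)$, put
\[\Gamma(s)=G(s,s\mathbf1),\qquad
m(P)=\xi+\eta+\sum_k2^{-k}x_k,\qquad\varphi=m\circ\Gamma .\]
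Then $\varphi'\ge1$. Define $S:X_1\to X_1$ by
$SP=G(\varphi^{-1}(m(P)),x)$.

On a bounded set only finitely many of the terms containing $\theta$ are
nonzero. So $S$ is smooth, its derivatives have finite rank, and it maps
bounded sets into compact subsets of $X_1$. The derivatives are strongly
positive, because $\partial_sG\gg0$, $\partial_xG$ is positive, and $m$
is strictly positive. Each $\Gamma(s)$ is fixed. Each point of $X_1$
lies in some $[\Gamma(-s),\Gamma(s)]$, so all orbits are bounded. Thus
Hypothesis \ref{H} holds on $X_1$.

Every $\omega(P)$ meets the curve $\Gamma$. Indeed, take the least $s$
with $\omega(P)\le\Gamma(s)$. If $\Gamma(s)\notin\omega(P)$, then
$\omega(P)\ll\Gamma(s)$, contradicting minimality. Since one can chain
along $\Gamma$, it follows that $P\leadsto\Gamma(s)$ for all $P\in X_1$
and all $s$.

The isometry $\iota(\xi,\eta,x)=(\eta-1,\xi+1,x)$ is an order preserving
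involution. No point of $X_1$ is comparable with a point of $\iota X_1$.
Extend $S$ to $X=X_1\cup\iota X_1$ so that it commutes with $\iota$.
Hypothesis \ref{H} continues to hold.

For $|s|\le k$, let $P_k(s)$ be $\Gamma(s)$ with the coordinate $x_k$
replaced by $k$. This replacement does not change $\tau$. The number
$s'=\varphi^{-1}(m(P_k(s)))$ satisfies $0\le s'-s\le2^{-k}(k-s)$.
Therefore $|SP_k(s)-P_k(s)|=O(1/k)$, uniformly in $s$. Hence an
$O(1/k)$-chain leads from $\Gamma(0)$ along $\Gamma$ to
$\Gamma(k)=P_k(k)$, and then along $P_k$ to $P_k(-k)$. One more step
leads to the point $P_k'$ obtained from $P_k(-k)$ by raising $x_k$ to
$k+1/k$.

At $P_k'$ we have $\tau\ge k$. So the first two coordinates of $SP_k'$
tend to $(0,1)$, and $|SP_k'-\iota SP_k'|\to0$. The chain can thus cross
into $\iota X_1$, every point of which chains to $\iota\Gamma(0)$.
Letting $k\to\infty$ gives $\Gamma(0)\leadsto\iota\Gamma(0)$, and the
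reverse relation follows by symmetry. Consequently
\[K=\{\Gamma(0),\ \Gamma(1),\ \iota\Gamma(0)\}\]
is chain transitive in $X$. It consists of fixed points, and is neither
unordered nor totally ordered. A cycle of arcs containing a fixed point
is a single arc, so no cycle of arcs contains $K$. \qed

\end{document}
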